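\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bP}{\mathbf P}
\newcommand{\Pactive}{\bP^{\mathrm{active}}}
\newcommand{\PP}{\mathcal P_{\bP}}
\newcommand{\rt}{\langle\rangle}
\newcommand{\zr}{\langle 0\rangle}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}

\title{$\bP$-NDOP and the regular types above a pair\\
in an $\aleph_\epsilon$-saturated model}
\author{Claude}
\date{Autonomous unpublished manuscript}

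\begin{document}
\maketitle

\begin{abstract}
Shelah and Laskowski proved that, in a superstable theory with $\bP$-NDOP,
all prime $\bP$-decompositions of an $\aleph_\epsilon$-saturated model over a pair
$\binom BA$ give rise to the same set of regular types. We give a short proof by
identifying this set. A type from $\bP$ over the model belongs to it exactly when it is
orthogonal to every set that is independent from $B$ over $A$. The decomposition need not
be prime, and $A$ and $B$ need not be $\epsilon$-finite.
\end{abstract}

\section{Introduction}

By Chapter~X of \cite{Shc}, an $\aleph_\epsilon$-saturated model of a superstable theory
with NDOP can be decomposed along a tree of small submodels, usually in many ways.
In \cite{Sh401}, Shelah analyzed the part of such a tree that lies over a pair of
$\epsilon$-finite sets $A\subseteq B$. Shelah and Laskowski \cite{SL} extended the
analysis to theories in which NDOP is known only for a class $\bP$ of regular types,
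a setting that has since been applied to NOTOP \cite{LU}. A decomposition $\fd$ of $M$
over $\binom BA$ determines the set $\PP(\fd,M)$ of types in $\bP\cap S(M)$ that are
orthogonal to its root but not to all of its nodes. The main result of \cite{SL},
Theorem~5.12, is that this set is the same for all prime decompositions $\fd$.
(We use the numbering of the arXiv version of \cite{SL}.)

Here we deduce that result, under the same assumptions on the theory and on $\bP$, from a
description of $\PP(\fd,M)$ in which $\fd$ does not occur. Theorem~\ref{main} says that
for $p\in\bP\cap S(M)$,
\[
p\in\PP(\fd,M)\quad\Longleftrightarrow\quad
p\perp C\ \text{ for every set $C$ with } C\ind{A}B .
\]
Both directions come from Proposition~\ref{cover}, which finds a single set independent
from $B$ that accounts for all the types missed by a decomposition. For one direction we
apply it to $\fd$. For the other we apply it to a decomposition of a larger model that has
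only two nodes.

The proof in \cite{SL} also compares the given root with an independent one, but it finds
the new root inside $M$ and transports the entire tree to it, first `blowing down' and
then `blowing up'. This takes Corollary~3.4, Lemmas~3.12, 3.13, 5.3--5.7, 5.9 and 5.10, and
Proposition~5.11 of \cite{SL}, along with arguments from \cite{Sh401} and the uniqueness and
characterization theorems for prime models. We need none of these, because we never move
a tree. We quote only the general properties of forking and the textbook results in
Fact~\ref{facts}.

Several of the ingredients are old, although we prove them in full. Lemma~\ref{tree} is the
usual extension of NDOP from triples to trees; see Section~X.3 of \cite{Shc}, the exposition
\cite{HM}, and Lemma~4.7 of \cite{SL}. Proposition~\ref{cover} is a variant of
4.10--4.12 of \cite{SL}, and its use of a maximal independent set is borrowed from the proof
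of Lemma~3.12 there. Maximal dominated sets are a familiar device in decomposition theory;
compare \cite{ShB}. What appears to be new is the description above and its reduction to a
decomposition with two nodes.

\section{Preliminaries}

Let $T=T^{\rm eq}$ be a complete, {\bf superstable} theory with monster model $\fC$.
Sets are small subsets of $\fC$, models are small elementary submodels, and $XY$ stands
for $X\cup Y$. We write $X\ind{Z}Y$ for forking independence and use its calculus
freely. A set $X$ \emph{dominates $D$ over $Z$} if $Y\ind{Z}X$ implies $Y\ind{Z}D$ for all $Y$.
Regular types are stationary and non-algebraic, and $p\perp X$ means that $p$ is orthogonal
to all types over $\acl(X)$.

An \emph{a-model} is an $\aleph_\epsilon$-saturated model, that is, one realizing all strong
types over its finite subsets. An a-model $L\supseteq X$ is \emph{a-prime over $X$} if it has
an elementary embedding over $X$ into each a-model containing $X$. Clearly the union of
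a non-empty chain of a-models is an a-model.

The following results are standard, and none of them involves NDOP. In \cite{Shc}, see
Chapter~IV for (1), X~1.6(5) for (2), Chapter~V for (3), and Section~X.1 for (4).
For the two halves of (5), see Proposition~8.3.2 of \cite{Pi} and V~1.12 of \cite{Shc}.

\begin{Fact}\label{facts}\leavevmode
\begin{enumerate}
\item Every a-model containing a set $X$ has a submodel that is a-prime over $X$.
\item If $N$ is an a-model, $N\subseteq X$, and $L$ is a-prime over $X$, then $X$ dominates
$L$ over $N$.
\item Non-orthogonal regular types are orthogonal to the same sets. A regular type that is
non-orthogonal to an a-model $N$ is non-orthogonal to some regular type in $S(N)$.
\item If $N\subseteq L$ are models, $q\in S(L)$, $q\perp N$, and $Y\ind{N}L$, then $q\perp Y$.
\item If $L\subsetneq M$ are a-models, then $\tp(b/L)$ is regular for some $b\in M\setminus L$.
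For any such $b$, every regular type in $S(L)$ that is non-orthogonal to $\tp(b/L)$ is
realized in $M$.
\end{enumerate}
\end{Fact}

\begin{Lemma}\label{free}
Let $N\subseteq L$ be a-models and let $Y\ind{N}L$.
\begin{enumerate}
\item If $\tp(a/L)\perp N$, then $Y\ind{N}La$.
\item If $p$ is regular, $p\not\perp L$, and $p\perp N$, then $p\perp Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) As $\tp(Y/L)$ does not fork over $N$, it is orthogonal to $\tp(a/L)$. So $Y\ind{L}a$,
and transitivity applies.

(2) By Fact~\ref{facts}(3) we may replace $p$ by a regular type in $S(L)$. Now use
Fact~\ref{facts}(4).
\end{proof}

\section{$\bP$-NDOP}

From now on, $\bP$ is a class of regular types that is invariant under automorphisms of $\fC$
and contains every regular type non-orthogonal to one of its members. Let $\bP^\perp$ be the
class of regular types orthogonal to all members of $\bP$. For a set $X$, put
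\[
\bP(X)=\{p\in\bP: p\not\perp X\}.
\]
This class increases with $X$. We state the two hypotheses of \cite{SL} in the form in
which they will be used.

\begin{Definition}\label{hyp}\leavevmode
\begin{enumerate}
\item $T$ has \emph{$\bP$-NDOP} if, whenever $M_0\subseteq M_1,M_2$ are a-models with
$M_1\ind{M_0}M_2$ and $M_3$ is a-prime over $M_1M_2$, no $p\in\bP\cap S(M_3)$ is orthogonal
to both $M_1$ and $M_2$.
\item We write $\bP=\Pactive$ if $\bP$ is closed under supporting. This means that
$\tp(b/L)\in\bP$ whenever $L$ is an a-model, $\tp(b/L)$ is regular, and
$\bP(L')\neq\bP(L)$ for some $L'$ that is a-prime over $Lb$.
\end{enumerate}
\end{Definition}

In \cite{SL}, $\bP$-NDOP also includes the analogue of (1) for $\lambda$-saturated models,
which we will not need.

\begin{Lemma}\label{rules}\leavevmode
\begin{enumerate}
\item $\bP(\bigcup_i L_i)=\bigcup_i\bP(L_i)$ for every non-empty chain of a-models $L_i$.
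\item {\rm ($\bP$-NDOP)} $\bP(M_3)=\bP(M_1)\cup\bP(M_2)$ for $M_0,\dots,M_3$ as in
Definition~\ref{hyp}(1).
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), superstability implies that each type over the union is parallel to its restriction
to some $L_i$. For (2), Fact~\ref{facts}(3) lets us replace a member of $\bP(M_3)$ by a
non-orthogonal regular type in $S(M_3)$, and this type is again in $\bP$.
\end{proof}

Next we iterate (2). The iteration takes place in $\fC$, where each new model can be chosen
independent from whatever is still to be added.

\begin{Lemma}[$\bP$-NDOP]\label{tree}
Let $\langle N_i:i<\alpha\rangle$ be a non-empty sequence of a-models, and put
$X_i=\bigcup_{j<i}N_j$ and $X=X_\alpha$. Assume that for each $0<i<\alpha$ there is $j<i$
with $N_j\subseteq N_i$ and $N_i\ind{N_j}X_i$. If $L$ is a-prime over $X$, then
$\bP(L)=\bigcup_{i<\alpha}\bP(N_i)$.
\end{Lemma}

\begin{proof}
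We build an increasing chain of a-models $L_i\supseteq X_i$, for $1\le i\le\alpha$, with
\[
L_i\ind{X_i}X\qquad\text{and}\qquad \bP(L_i)=\bigcup_{j<i}\bP(N_j).
\]
Start with $L_1=N_0$. At limits take unions, which works by finite character and
Lemma~\ref{rules}(1). Given $L_i$ with $i<\alpha$, take a model a-prime over $L_iN_i$ and
move it by an automorphism over $L_iN_i$ to a model $L_{i+1}$ with $L_{i+1}\ind{L_iN_i}X$.
Since $L_iN_i\ind{X_{i+1}}X$, transitivity gives $L_{i+1}\ind{X_{i+1}}X$. For $j$ as in the
hypothesis, $N_i\ind{N_j}X_i$ and $N_i\ind{X_i}L_i$ give $N_i\ind{N_j}L_i$. Hence
$\bP(L_{i+1})=\bP(L_i)\cup\bP(N_i)$ by Lemma~\ref{rules}(2).

As $L$ is a-prime over $X$, some automorphism $\sigma$ of $\fC$ fixes $X$ pointwise and maps
$L$ into $L_\alpha$. If $p\in\bP(L)$, then $\sigma(p)\in\bP(L_\alpha)$, so
$\sigma(p)\not\perp N_i$ for some $i$, and therefore $p\not\perp N_i$. The other inclusion is
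trivial.
\end{proof}

\section{$\bP$-decompositions}

A \emph{tree} is a set $I$ of finite sequences of ordinals that is closed under initial
segments. We write $\eta\trianglelefteq\nu$ if $\eta$ is an initial segment of $\nu$,
$\eta^-$ for the immediate predecessor of $\eta\ne\rt$, and $Succ_I(\eta)$ for the set of
immediate successors of $\eta$ in $I$.

\begin{Definition}\label{decomp}
Let $M$ be an a-model and let $A\subseteq B\subseteq M$. A \emph{decomposition of $M$ over
$\binom BA$} is a system $\fd=\langle N_\eta,a_\eta:\eta\in I\rangle$ of a-models
$N_\eta\subseteq M$ and tuples $a_\eta$ from $N_\eta$, indexed by a tree with
$Succ_I(\rt)=\{\zr\}$, such that
\begin{enumerate}
\item $A\subseteq N_{\rt}$, $B\ind{A}N_{\rt}$, and $\dcl(a_{\zr})=\dcl(B)$, where $a_{\zr}$
may be infinite;
\end{enumerate}
and, for every $\eta\in I\setminus\{\rt\}$,
\begin{enumerate}\setcounter{enumi}{1}
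\item $N_{\eta^-}\subseteq N_\eta$ and
$N_\eta\ind{N_{\eta^-}}\bigcup\{N_\nu:\eta\ntrianglelefteq\nu\}$;
\item $a_\eta$ dominates $N_\eta$ over $N_{\eta^-}$;
\item $\{a_\nu:\nu\in Succ_I(\eta)\}$ is maximal among the $N_\eta$-independent subsets of
\[
C_\eta(M)=\{a\in M\setminus N_\eta:\ \tp(a/N_\eta)\perp\bP^\perp
\text{ and }\tp(a/N_\eta)\perp N_{\eta^-}\}.
\]
\end{enumerate}
For such a $\fd$, put
\[
\PP(\fd,M)=\{p\in\bP\cap S(M):\ p\perp N_{\rt}\text{ and }p\not\perp N_\eta
\text{ for some }\eta\in I\}.
\]
\end{Definition}

The \emph{prime $(\aleph_\epsilon,\bP)$-decompositions} of $M$ over $\binom BA$ in \cite{SL}
are a special case. There $N_{\rt}$ is a-prime over $\emptyset$, every other $N_\eta$ is
a-prime over $N_{\eta^-}a_\eta$, and $\binom BA\in\Gamma_{\bP}(M)$. The last condition says
that $A$ and $B$ are $\epsilon$-finite (interalgebraic with finite tuples) and that
$\tp(B/A)\perp\bP^\perp$.

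\begin{Remark}
The printed Definition~4.16 of \cite{SL} omits $B\ind{A}N_{\rt}$ and asks only for
$B\subseteq\dcl(a_{\zr})$. Our clause (1) is what is intended. It is Definition~1.5(1)(c) in the
1996 preprint of \cite{Sh401}, and the proofs of 5.9 and 5.11 in \cite{SL} treat it as part of
the definition. Moreover, the theorem is false if either half is dropped. Take an equivalence
relation with infinitely many classes, all infinite, let $\bP$ consist of all regular types,
and let $A=\emptyset$. Fix distinct classes $e,e'\in M$, and let $p\in S(M)$ be the type of a
new element of $e'$. If $B=\{e\}$ and the root contains neither class, then
$p\in\PP(\fd,M)$ for $a_{\zr}=(e,e')$ but not for $a_{\zr}=e$. If $B=\{e,e'\}$, then
$p\in\PP(\fd,M)$ exactly when the root omits $e'$.
\end{Remark}

{\bf In the next two results, $\fd=\langle N_\eta,a_\eta:\eta\in I\rangle$ is a decomposition
of $M$ over $\binom BA$, with root $N=N_{\rt}$ and union $X=\bigcup_{\eta\in I}N_\eta$.}

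\begin{Lemma}\label{branch}
If $p\in\PP(\fd,M)$ and $Y\ind{N}B$, then $p\perp Y$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{free}(2), it is enough to show that $Y\ind{N}N_\eta$ for all $\eta\ne\rt$.
For $\eta=\zr$ this follows from clauses (1) and (3) of Definition~\ref{decomp}. Suppose that
it holds for $\eta$, and let $\nu\in Succ_I(\eta)$. As $N\subseteq N_{\eta^-}$, clause (4)
gives $\tp(a_\nu/N_\eta)\perp N$, so $Y\ind{N_\eta}a_\nu$ by Lemma~\ref{free}(1). Then
$Y\ind{N_\eta}N_\nu$ by clause (3), and $Y\ind{N}N_\nu$ by transitivity.
\end{proof}

\begin{Proposition}[$\bP$-NDOP, $\bP=\Pactive$]\label{cover}
Suppose that $Y\subseteq M$ and $Y\ind{N}X$. Then there is a set $K$ with
$NY\subseteq K\subseteq M$ and $K\ind{A}B$ such that
\[
\bP(M)=\bP(K)\cup\bigcup_{\eta\in I}\bP(N_\eta).
\]
\end{Proposition}

\begin{proof}
Choose $K$ maximal subject to $NY\subseteq K\subseteq M$ and $K\ind{N}X$. Since $B\subseteq X$
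and $N\ind{A}B$, we have $K\ind{A}B$. By Fact~\ref{facts}(2), a submodel of $M$ that is a-prime
over $K$ is still independent from $X$ over $N$, so it equals $K$. Thus $K$ is an a-model.

Put $Q=\bP(K)\cup\bigcup_{\eta}\bP(N_\eta)$, and consider the a-models $L$ with
\[
KX\subseteq L\subseteq M\qquad\text{and}\qquad\bP(L)=Q .
\]
There is at least one: well-order the $N_\eta$ with shorter $\eta$ coming first, put $K$ last,
and apply Lemma~\ref{tree} to a submodel of $M$ that is a-prime over $KX$. By
Lemma~\ref{rules}(1) and Zorn's lemma there is a maximal such $L$. It remains to see that $L=M$.

If not, Fact~\ref{facts}(5) gives $b\in M\setminus L$ with $r=\tp(b/L)$ regular. Let
$L'\subseteq M$ be a-prime over $Lb$. Maximality of $L$ forces $\bP(L')\neq\bP(L)$, so
$r\in\bP$ because $\bP=\Pactive$. Consequently $r\in\bP(L)=Q$.

If $r\not\perp K$, put $H=K$. Otherwise put $H=N_\eta$, where $\eta$ has least length with
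$r\not\perp N_\eta$. In the latter case $\eta\neq\rt$, as $N\subseteq K$, and so
$r\perp N_{\eta^-}$. By Fact~\ref{facts}(3), choose a regular $q\in S(H)$ non-orthogonal
to $r$. By Fact~\ref{facts}(5), its non-forking extension to $L$ is realized by some
$e\in M\setminus L$. Thus $e\ind{H}L$.

If $H=K$, then $Ke\ind{N}X$, against the maximality of $K$. In the other case $q\in\bP$ and
$q\perp N_{\eta^-}$, so $e\in C_\eta(M)$. But $e$ is independent over $N_\eta$ from
$\{a_\nu:\nu\in Succ_I(\eta)\}\subseteq L$, against clause (4) of Definition~\ref{decomp}.
\end{proof}

\section{The regular types above a pair}

{\bf In this section, $T$ has $\bP$-NDOP and $\bP=\Pactive$.}

\begin{Theorem}\label{main}
Let $M$ be an a-model, let $A\subseteq B\subseteq M$, and let $\fd$ be any decomposition of $M$
over $\binom BA$. For $p\in\bP\cap S(M)$, the following are equivalent:
\begin{enumerate}
\item $p\in\PP(\fd,M)$;
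\item $p\perp C$ for every set $C\subseteq\fC$ with $C\ind{A}B$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $\fd=\langle N_\eta,a_\eta:\eta\in I\rangle$ and $N=N_{\rt}$.

$(2)\Rightarrow(1)$: Take $K$ from Proposition~\ref{cover}, with $Y=\emptyset$. By (2) we have
$p\perp K$, and in particular $p\perp N$. Since $p\in\bP(M)\setminus\bP(K)$, it is
non-orthogonal to some $N_\eta$.

$(1)\Rightarrow(2)$: Let $C\ind{A}B$. By extension, choose an a-model $N'\supseteq A$ with
$N'\ind{A}MC$. Then $B\ind{A}N'$. Also, since each of $N$ and $C$ is independent from $B$
over $A$, so is each of $NN'$ and $CN'$. Therefore
\[
N\ind{N'}B\qquad\text{and}\qquad C\ind{N'}B .
\]
Take any a-model $M'\supseteq MN'$. By finite character, there is a maximal set $D$ with
$N'B\subseteq D\subseteq M'$ that is dominated by $B$ over $N'$. Thus
\[
N\ind{N'}D\qquad\text{and}\qquad C\ind{N'}D . \tag{$*$}
\]
By maximality and Fact~\ref{facts}(1),(2), $D$ is an a-model. By maximality and
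Lemma~\ref{free}(1), no $e\in M'\setminus D$ has $\tp(e/D)\perp N'$. So the two nodes
$N'\subseteq D$, with $a_{\zr}$ enumerating $B$, form a decomposition of $M'$ over $\binom BA$;
clause (4) holds because $C_{\zr}(M')$ is empty.

The first half of $(*)$ allows us to apply Proposition~\ref{cover} to this decomposition with
$Y=N$. We obtain $K\supseteq NN'$ such that
\[
K\ind{A}B\qquad\text{and}\qquad \bP(M')=\bP(K)\cup\bP(D).
\]
As $A\subseteq N\subseteq K$, we have $K\ind{N}B$. Hence $p\perp K$, by Lemma~\ref{branch}
applied to $\fd$. It follows that $p\perp N'$ and, since $p\in\bP(M')$, that $p\not\perp D$.
Now Lemma~\ref{free}(2) and the second half of $(*)$ give $p\perp C$.
\end{proof}

Condition (2) does not mention $\fd$, so Theorem~5.12 of \cite{SL} follows at once.

\begin{Corollary}
If $M$ is $\aleph_\epsilon$-saturated and $A\subseteq B\subseteq M$, then any two decompositions
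$\fd_1,\fd_2$ of $M$ over $\binom BA$ satisfy $\PP(\fd_1,M)=\PP(\fd_2,M)$. In particular, this
holds when $\binom BA\in\Gamma_{\bP}(M)$ and $\fd_1,\fd_2$ are prime
$(\aleph_\epsilon,\bP)$-decompositions of $M$ over $\binom BA$. \qed
\end{Corollary}

\begin{thebibliography}{9}

\bibitem{HM} L.~Harrington and M.~Makkai, An exposition of Shelah's `main gap': counting
uncountable models of $\omega$-stable and superstable theories,
\emph{Notre Dame J. Formal Logic} {\bf 26} (1985), 139--177.

\bibitem{LU} M.~C.~Laskowski and D.~S.~Ulrich, Equivalents of NOTOP, arXiv:2505.00844 (2025).

\bibitem{Pi} A.~Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Shc} S.~Shelah, \emph{Classification Theory and the Number of Non-isomorphic Models},
second edition, North-Holland, 1990.

\bibitem{Sh401} S.~Shelah, Characterizing an $\aleph_\epsilon$-saturated model of superstable
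NDOP theories by its $L_{\infty,\aleph_\epsilon}$-theory, \emph{Israel J. Math.} {\bf 140}
(2004), 61--111. Preprint (1996): arXiv:math/9609215.

\bibitem{ShB} S.~Shelah and S.~Buechler, On the existence of regular types,
\emph{Ann. Pure Appl. Logic} {\bf 45} (1989), 277--308.

\bibitem{SL} S.~Shelah and M.~C.~Laskowski, $\bP$-NDOP and $\bP$-decompositions of
$\aleph_\epsilon$-saturated models of superstable theories, \emph{Fund. Math.} {\bf 229} (2015),
47--81. Preprint (2012): arXiv:1206.6028.

\end{thebibliography}

\end{document}
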